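# Signed combinatorial interpretations by division with remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pak and Robichaux proved that the structure constants of Demazure atoms and of key, Lascoux, Schubert and Grothendieck polynomials lie in GapP. We give a short proof that treats the five bases together, starting from their divided difference definitions. Each basis element is a word in two kinds of operators, applied to 1. Division by a variable, with remainder, undoes these operators, and the words form a prefix code. Reading the words backwards therefore gives the dual basis. The proof needs no combinatorial model, triangularity or Möbius inversion. We also give short proofs of the companion theorems of Pak and Robichaux.

## 1. Results and earlier work

The structure constants of a basis $\{B_\alpha\}$ are defined by $B_\alpha B_\beta=\sum_\gamma c^\gamma_{\alpha\beta}B_\gamma$. As in [PR], the indices and the number $n$ of variables are given in unary. GapP is the class of differences of two #P functions. The notation "/FP" allows division by a positive integer computable in polynomial time. We write $|\alpha|$ for the sum of the entries of $\alpha$ and $\ell(\alpha)$ for its number of parts.

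The main theorem is the following.

**Theorem 1** ([PR, Theorem 1.4]). *For the following bases of $\mathbb C[x_1,\dots,x_n]$, indexed by $\mathbb N^n$, the structure constants lie in:*

- *(a) GapP, for Demazure atoms and for key, Lascoux, Schubert and Grothendieck polynomials;*
- *(b) #P, for monomial and fundamental slide polynomials.*

We also prove its companions.

**Theorem 2** ([PR, Theorems 1.2, 1.3, 1.5]). *In the ring of quasisymmetric polynomials in $n$ variables, the structure constants lie in:*

- *(a) #P, for the monomial and fundamental bases;*
- *(b) GapP, for the quasisymmetric Schur and dual immaculate bases;*
- *(c) #P/FP when $n\ge\ell(\alpha)+\ell(\beta)$, and GapP/FP for all $n$, for the power sum bases $\Psi,\Phi,\mathfrak p$.*

*For symmetric functions:*

- *(d) If $f,g$ are among the bases $s,m,p,e,h$, the plethysm coefficients $[s_\nu]\,f_\lambda[g_\mu]$ lie in GapP.*
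- *(e) Fix rational $0\le q,t<1$ and $\theta>0$. The Macdonald polynomials $P_\lambda(q,t)$, the Hall–Littlewood polynomials $P_\lambda(0,t)$ and the Jack polynomials $P_\lambda^{(\theta)}$ have structure constants in GapP/FP.*

The condition on $n$ in (c) is not printed in [PR]. It is needed, since otherwise the constants can be negative (§4.3).

The remaining result, [PR, Theorem 1.1], is the classical fact that $s,m,p,e,h$ have structure constants in #P. For $p,e,h$, one takes the union of two partitions. For $m$, one counts pairs of rearrangements with a given sum. For $s$, it is the Littlewood–Richardson rule, which is quoted both there and here.

### Earlier proofs

The only previous proof of all of Theorem 1(a) that I know is the one in [PR]. It first imports a monomial expansion for each basis: Mason's fillings, Kohnert's rule, the K-Kohnert rule of Ross–Yong and Pan–Yu, and the pipe dreams of Bergeron–Billey and Fomin–Kirillov. It then shows that each expansion is unitriangular for an order of polynomial height. Finally, it inverts the expansion by summing over chains.

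Some individual cases have other proofs.

- The Schubert case follows from Postnikov–Stanley [PS], from an argument of Morales [Pak, Proposition 10.2], and from signed puzzles [PR2]. See [HY] for recent work on its complexity.
- Schubert and Grothendieck coefficients can be extracted classically by divided differences; see [NST1, NST2].
- Key and atom coefficients can be extracted by the orthogonality theorem of Fu and Lascoux [FL], as Hodges does in [Ho].

None of these results is used in our proof of Theorem 1.

### What is new

We prove one formula for all five bases:
$$
c^\gamma_{\alpha\beta}=W_\gamma^*\bigl(W_\alpha(1)\cdot W_\beta(1)\bigr). \tag{$\star$}
$$
Here $W_\alpha$ is an explicit word of $n+|\alpha|$ operators, and $W_\gamma^*$ undoes the letters of $W_\gamma$ one at a time. Apart from the usual K-theory parameter, the five bases differ only in the order in which the entries of $\alpha$ are read. To my knowledge, this common factorization and the resulting proof of duality are new. They replace all three steps of the proof in [PR].

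The ingredients have precedents. Magyar [Mag] built Schubert polynomials from Demazure operators and multiplications by monomials, and [MSS] extends this to Grothendieck polynomials. The substitution $Z_j^*$ below is due to Bergeron and Sottile [BS]. Nadeau, Spink and Tewari [NST1] use it in their operators for creating polynomials and extracting coefficients.

Section 2 proves $(\star)$ and Theorem 1(a). Sections 3 and 4 prove the other statements. The identities used there are known, and are credited where they occur.

## 2. Proof of Theorem 1(a)

### 2.1. Definitions

Let $R_m=\mathbb Z[x_1,\dots,x_m]$, with $R_0=\mathbb Z$. Let $s_i$ exchange $x_i$ and $x_{i+1}$. Fix $\varepsilon\in\{0,1\}$ and put
$$
\partial_if=\frac{f-s_if}{x_i-x_{i+1}},\qquad
D_if=\partial_i\bigl((1-\varepsilon x_{i+1})f\bigr),\qquad
\pi_if=D_i(x_if).
$$

We use the standard operator definitions of the bases [LS1, LS2, Las, Mac1]. For weakly decreasing $\alpha$, set $L_\alpha=A_\alpha=G_\alpha=x^\alpha$. For entries $p>q$ in positions $i,i+1$, set
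$$
\begin{aligned}
L_{\dots q,p\dots}&=\pi_i\,L_{\dots p,q\dots},\\
A_{\dots q,p\dots}&=(\pi_i-1)\,A_{\dots p,q\dots},\\
G_{\dots q,p-1\dots}&=D_i\,G_{\dots p,q\dots}.
\end{aligned} \tag{1}
$$
For $\varepsilon=0$, the families $L,A,G$ are the key polynomials, Demazure atoms and Schubert polynomials. For $\varepsilon=1$, the families $L,G$ are the Lascoux and Grothendieck polynomials. We use $A$ only with $\varepsilon=0$. The family $G$ is indexed by Lehmer codes.

As usual, the braid relations make these rules consistent. The rule for $L$ also holds when $p=q$. Indeed, $L_{w\lambda}=\pi_wx^\lambda$ for every permutation $w$ and partition $\lambda$. When $p=q$ we may choose $w$ to have a reduced word starting with $s_i$, and $\pi_i^2=\pi_i$.

Each of the families $B=L,A,G$ satisfies
$$
B_{(\alpha,0)}=B_\alpha,\qquad B_{\alpha+(1,\dots,1)}=x_1\cdots x_m\,B_\alpha\qquad(\alpha\in\mathbb N^m). \tag{2}
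$$
These identities are clear for weakly decreasing $\alpha$. They are preserved by (1), since the operators of index $i<m$ commute with multiplication by $x_1\cdots x_m$.

### 2.2. Division with remainder

For $1\le j\le m$, define
$$
X_j:R_m\to R_m,\quad X_jf=x_jf,
\qquad\qquad
Z_j:R_{m-1}\to R_m,\quad Z_j=\pi_j\pi_{j+1}\cdots\pi_{m-1}.
$$
In particular, $Z_m$ is the inclusion. We suppress $m$ from the notation. For $f\in R_m$, define a *remainder* and a *quotient* by
$$
Z_j^*f=f(x_1,\dots,x_{j-1},0,x_j,\dots,x_{m-1}),
\qquad
X_j^*f=\frac{f-Z_jZ_j^*f}{x_j}.
$$

**Lemma 1.** *The quotient $X_j^*f$ is a polynomial, and*
$$
X_j^*X_j=1,\qquad Z_j^*Z_j=1,\qquad X_j^*Z_j=0,\qquad Z_j^*X_j=0.
$$

*Proof.* The formula
$$
\pi_if=\frac{x_i(1-\varepsilon x_{i+1})f-x_{i+1}(1-\varepsilon x_i)\,s_if}{x_i-x_{i+1}}
$$
shows that $\pi_if$ and $s_if$ agree at $x_i=0$. Hence $Z_i^*\pi_i=Z_{i+1}^*$, and so $Z_j^*Z_j=Z_m^*Z_m=1$. It follows that $f-Z_jZ_j^*f$ vanishes at $x_j=0$, so it is divisible by $x_j$. It also follows that $X_j^*Z_j=0$. Finally, $Z_j^*X_j=0$ is clear, and it gives $X_j^*X_j=1$. ∎

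### 2.3. Words

We take $\alpha\in\mathbb N^n$ apart by visiting its entries. On visiting the entry currently in position $j$:

- if it is positive, subtract 1 from it and write $X_j$;
- if it is zero, delete it and write $Z_j$.

The visits are grouped into *sweeps*, which are repeated until no entries remain. Each family has its own rule for a sweep.

- **(L)** Visit all entries from left to right.
- **(A)** Visit all entries from right to left.
- **(G)** Visit the entries from left to right, but end the sweep as soon as an entry is deleted.

This writes a word $W_\alpha=Y_1\cdots Y_k$ of length $k=n+|\alpha|$. In each letter, take $m$ to be the number of entries just before that visit. Then $W_\alpha$ is an operator $R_0\to R_n$. Put
$$
W_\alpha^*=Y_k^*\cdots Y_1^*:R_n\to R_0 .
$$

For example, $\alpha=(1,0,1)$ and $\varepsilon=0$ give:

| Rule | $W_\alpha$ | $W_\alpha(1)$ |
|---|---|---|
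| (L) | $X_1Z_2X_2Z_1Z_1$ | $x_1(x_2+x_3)$ |
| (A) | $X_3Z_2X_1Z_2Z_1$ | $x_1x_3$ |
| (G) | $X_1Z_2Z_1X_1Z_1$ | $x_1(x_1+x_2+x_3)$ |

**Lemma 2.** *Under each rule, $W_\gamma^*W_\alpha=\delta_{\alpha\gamma}$ for all $\alpha,\gamma\in\mathbb N^n$.*

*Proof.* By Lemma 1, any common prefix of the two words cancels in $W_\gamma^*W_\alpha$. This settles the case $\alpha=\gamma$.

If $\alpha\ne\gamma$, the words differ, since undoing the visits recovers a composition from its word. Neither word is a prefix of the other, since each ends at its $n$th letter $Z$. The position of each visit is determined by $n$ and the earlier letters. So where the words first differ, one has $X_j$ and the other has $Z_j$, with the same $j$ and $m$. Lemma 1 now gives zero. ∎

**Lemma 3.** *The polynomial $W_\alpha(1)$ equals $L_\alpha$, $A_\alpha$ or $G_\alpha$, according to the rule used.*

*Proof.* Write $B$ for the family, and stop the process at any moment. Let $\sigma\in\mathbb N^m$ be the current composition and $W$ the part of the word still to be written. Let $V$ be the set of positions of the entries of $\sigma$ already visited in the current sweep. Form $a$ from $\sigma$ by adding 1 in each position of $V$, and put $x^V=\prod_{i\in V}x_i$. We prove, by induction backwards in time, that
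$$
B_a=x^V\,W(1).
$$
At the end of the process this says $1=1$. At the start it is the lemma.

When a sweep has visited every entry, resetting $V$ to $\varnothing$ gives an equivalent statement, by (2). Writing $X_j$ leaves $a$ unchanged and transfers the factor $x_j$ from $W$ to $x^V$.

It remains to treat a deletion, so let $W=Z_jW'$. Put $g=W'(1)$, and let $a'$ be $a$ with its entry $a_j=0$ deleted. In each case we append a zero using (2), and carry it from position $m$ to position $j$ using (1). Note that $x_i$ commutes with $\pi_k$ and $D_k$ unless $k\in\{i-1,i\}$.

**(L)** Here $V=\{1,\dots,j-1\}$, and $L_{a'}=x^Vg$ by induction. Hence
$$
L_a=\pi_j\cdots\pi_{m-1}(x^Vg)=x^VZ_jg.
$$

**(A)** Here $V=\{j+1,\dots,m\}$, so the zero passes only positive entries of $a$. By induction, $A_{a'}=x_j\cdots x_{m-1}\,g$. Since $\pi_i-1=x_{i+1}\partial_i$, we have $(\pi_i-1)x_i=x_{i+1}\pi_i$ as operators. Hence
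$$
A_a=(\pi_j-1)\cdots(\pi_{m-1}-1)(x_j\cdots x_{m-1}\,g)=x^VZ_jg.
$$

**(G)** Here $V=\{1,\dots,j-1\}$. A new sweep starts from the composition $\tau$ obtained by deleting $\sigma_j$, so $g=G_\tau$ by induction. We have
$$
\tau+(1,\dots,1)=(a_1,\dots,a_{j-1},\,a_{j+1}+1,\dots,a_m+1).
$$
By (1), the zero lowers each entry it passes by 1. Since $D_ix_i=\pi_i$ as operators,
$$
G_a=D_j\cdots D_{m-1}(x_1\cdots x_{m-1}\,g)=x^VZ_jg. \qquad ∎
$$

By Lemmas 2 and 3, **the coefficient of $B_\gamma$ in any polynomial $f$ is $W_\gamma^*f$.** This proves $(\star)$.

For example, $A_{01}^2=x_2^2$, and rule (A) gives $W_{11}=X_2X_1Z_2Z_1$. We compute $X_2^*x_2^2=x_2$ and $X_1^*x_2=(x_2-(x_1+x_2))/x_1=-1$. So $A_{11}$ has coefficient $-1$ in $A_{01}^2$.

### 2.4. Counting

Call a family of Laurent polynomials *listable* if each member is the sum of the outputs of a nondeterministic polynomial-time machine run on its index. Each branch of the machine outputs either nothing or one term $\pm x^a$. The coefficients of a listable family lie in GapP: count the branches with output $+x^a$, and subtract the number with output $-x^a$. Products of polynomially many listable factors are listable, by running the machines in turn.

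Evaluate $(\star)$ while holding one term of each factor at a time.

- The operators $X_j$ and $Z_j^*$ send a term to a term or to zero.
- The operator $\partial_i$ sends $x^a$ to an explicit sum of $|a_i-a_{i+1}|$ terms. So we can apply $\pi_i$, and hence $Z_j$, by branching over the resulting terms.
- To apply $X_j^*$, branch between $1$ and $-Z_jZ_j^*$, and then divide by $x_j$. Discard the terms not divisible by $x_j$, which sum to zero by Lemma 1.

There are $3n+|\alpha|+|\beta|+|\gamma|$ letters, and each raises the degree by at most $n$. So every branch takes polynomial time. The final outputs are $\pm1$, and their sum is $c^\gamma_{\alpha\beta}$. This proves Theorem 1(a). ∎

*Remark.* Theorem 1 presupposes that the families are bases, but this also follows from the argument. Lemmas 2 and 3 give linear independence. For any $N$, the span of the monomials $x^a$ with all $a_i\le N$ is stable under the operators $\pi_i$. It therefore contains every $L_\alpha$ and $A_\alpha$ with all $\alpha_i\le N$, and a dimension count gives spanning. For $G$, use the operators $D_i$ and the bounds $a_i\le N-i$.

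## 3. Slide polynomials: Theorems 1(b) and 2(a)

The product rules here are due to Gessel [Ges] and to Assaf and Searles [AS]. We derive what we need by the usual sorting argument for $P$-partitions.

Write $x^\alpha=x_{r_1}\cdots x_{r_d}$ with $r_1\le\dots\le r_d$. The slide polynomial of $\alpha$ is the sum of $x_{i_1}\cdots x_{i_d}$ over all sequences with $1\le i_k\le r_k$ that satisfy the following *links*.

- Where $r_k<r_{k+1}$, there is a *strict link* $i_k<i_{k+1}$.
- Where $r_k=r_{k+1}$, there is a *weak link*. It is $i_k\le i_{k+1}$ for fundamental slides, and $i_k=i_{k+1}$ for monomial slides.

Consider more generally a sum of this form, with any links and bounds such that $r_k\ge r_{k+1}$ at each weak link. Tighten the bounds from right to left: replace $r_k$ by $r_{k+1}$ at a weak link, and by $\min(r_k,r_{k+1}-1)$ at a strict link. This does not change the sum. The new bounds are equal across weak links and increase across strict links. So the sum is zero if now $r_1\le0$, and otherwise it is one slide polynomial, whose index we have just computed.

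A term in a product of two slides consists of $|\alpha|+|\beta|$ labelled letters, each with a value $i$ and a bound $r$. Sort the letters by increasing value. Break ties by decreasing bound, and then by original position.

For fundamental slides, the links in the two factors say exactly that the sorted order is a shuffle of the two sequences of letters. Fix this shuffle. Its terms form a sum with weak links between neighbours that are in tie-breaking order, and strict links elsewhere.

For monomial slides, fix instead the ordered set partition of the letters by value. The admissible partitions are those that respect the links in both factors. The terms for each one form a sum with weak links inside blocks and strict links between blocks.

In both cases, the tie-breaking rule gives $r_k\ge r_{k+1}$ at weak links. Thus $c^\gamma_{\alpha\beta}$ counts the shuffles, or the admissible partitions, whose tightened bounds are those of $\gamma$. This can be checked in polynomial time, which proves Theorem 1(b).

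The quasisymmetric polynomials $M_\alpha$ and $F_\alpha$ are the slides indexed by $(0,\dots,0,\alpha)\in\mathbb N^n$. So Theorem 2(a) is a special case. ∎

## 4. The rest of Theorem 2

### 4.1. Quasisymmetric Schur polynomials

By definition [HLMW], $\mathcal S_\alpha$ is the sum of the atoms $A_a$ over all $a\in\mathbb N^n$ whose nonzero entries, in order, form $\alpha$. It is therefore listable. Moreover, the coefficient of $\mathcal S_\gamma$ in a quasisymmetric polynomial equals the coefficient of $A_{(\gamma,0,\dots,0)}$. Hence
$$
c^\gamma_{\alpha\beta}=W^*_{(\gamma,0,\dots,0)}(\mathcal S_\alpha\mathcal S_\beta),
$$
which lies in GapP by §2.4.

### 4.2. Dual immaculate polynomials

The polynomial $\mathfrak S^*_\alpha$ is the generating function for fillings with row lengths $\alpha$, weakly increasing rows, and strictly increasing first column. It is therefore listable. To finish Theorem 2(b), it suffices to prove that every quasisymmetric $f$ satisfies
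$$
[\mathfrak S^*_\gamma]\,f=[x^\gamma]\,\Delta_1\cdots\Delta_{\ell(\gamma)}\,f,
\qquad\text{where }\ \Delta_i=\prod_{i<j\le n}(1-x_j/x_i). \tag{3}
$$
This is the dual form of the Jacobi–Trudi rule of [BBSSZ]. Here is a direct proof.

Let $\alpha=(a,\alpha')$. If a filling contains a 1, then its first row starts with 1 and no other row contains a 1. So
$$
\mathfrak S^*_\alpha=\mathfrak S^*_\alpha(x_2,\dots,x_n)+x_1h_{a-1}(x_1,\dots,x_n)\,\mathfrak S^*_{\alpha'}(x_2,\dots,x_n).
$$
Now $x_1h_{a-1}(x_1,\dots,x_n)$ is the part of the series
$$
x_1^a/\Delta_1=\sum_{r\ge0}x_1^{a-r}h_r(x_2,\dots,x_n)
$$
that has positive powers of $x_1$. Since $\Delta_1$ has no positive powers of $x_1$, for $k\ge1$ we get
$$
[x_1^k]\,\Delta_1\mathfrak S^*_\alpha=\delta_{ka}\,\mathfrak S^*_{\alpha'}(x_2,\dots,x_n),
\qquad
[x_1^k]\,\Delta_1\mathfrak S^*_\varnothing=0.
$$
Apply this with $k=\gamma_1,\gamma_2,\dots$ in the variables $x_1,x_2,\dots$, and then set the remaining variables to zero. The result is $\delta_{\alpha\gamma}$, which proves (3). ∎

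### 4.3. Quasisymmetric power sums

The product rules are due to [BDHMN, AWW]. We obtain all three from the shuffle identity for iterated integrals [Ree].

Each basis element has the form $C_\alpha I_\alpha$, where $C_\alpha$ is a positive integer and
$$
I_\alpha=\sum u(\alpha^{1})\cdots u(\alpha^{r})\,M_{(|\alpha^1|,\dots,|\alpha^r|)}. \tag{4}
$$
The sum runs over all ways to cut $\alpha$ into nonempty consecutive blocks $\alpha^1,\dots,\alpha^r$. The table gives $C_\alpha$ and $u$. In it, $m_i$ denotes the multiplicity of the part $i$, and $z_\alpha=\prod_i i^{m_i}m_i!$.

| Basis | $C_\alpha$ | $u(a_1,\dots,a_k)$ | $w_a(s)$ for $0<s<1$ |
|---|---|---|---|
| $\Psi$ | $z_\alpha$ | $1/\prod_j(a_1+\dots+a_j)$ | $s^{a-1}$ |
| $\Phi$ | $z_\alpha$ | $1/(k!\,a_1\cdots a_k)$ | $1/a$ |
| $\mathfrak p$ | $\prod_i m_i(\alpha)!$ | $1/\prod_i m_i(a_1,\dots,a_k)!$ if $a_1\ge\dots\ge a_k$, else $0$ | $a(a+1)$ if $\frac1{a+1}<s<\frac1a$, else $0$ |

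For $\mathfrak p$, this counts the matrices in the definition in [PR] by distributing the columns with equal entries among the rows.

In each case, direct integration shows that $u(a_1,\dots,a_k)$ is the integral of $\prod_jw_{a_j}(s_j)$ over $0<s_1<\dots<s_k<1$. Put $\hat w_a(i-1+s)=x_i^a\,w_a(s)$ for $1\le i\le n$ and $0<s<1$. Grouping the integration variables by unit interval, we see that (4) equals
$$
I_\alpha=\int_{0<s_1<\dots<s_{\ell(\alpha)}<n}\ \prod_j\hat w_{\alpha_j}(s_j)\,ds_j .
$$
Up to measure zero, a product of two such simplices splits into one simplex for each shuffle. So $I_\alpha I_\beta=\sum I_\gamma$, summed over the shuffles $\gamma$ of $\alpha$ and $\beta$, with multiplicity.

If $n\ge\ell(\alpha)+\ell(\beta)$, each such $\gamma$ indexes a basis element. Then $c^\gamma_{\alpha\beta}$ is $C_\alpha C_\beta/C_\gamma$ times the number of shuffles that give $\gamma$. It therefore lies in #P/FP.

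For smaller $n$, positivity can fail. With $n=2$,
$$
\Psi_{11}\Psi_1=(x_1+x_2)^3=3\Psi_{21}+3\Psi_{12}-2\Psi_3,
$$
and the same identity holds for $\Phi$ and $\mathfrak p$.

To get GapP/FP for all $n$, we use back-substitution, as [PR] does. Expand the shuffles by (4), and discard each $M_\eta$ with more than $n$ parts, since it vanishes. Equation (4) expresses each remaining $M_\eta$ through $I_\eta$ and monomial functions with fewer parts. The only division is by $\prod_i u(\eta_i)$, whose reciprocal is an integer. So each branch of this rewriting ends within $n$ steps.

With $d=|\alpha|+|\beta|$, every coefficient in (4) has denominator dividing $(d!)^2$. After scaling by $(d!)^{2n+2}$, each branch thus has an integer weight computable in polynomial time. The sum of these weights over the branches ending at $I_\gamma$ lies in GapP. This proves Theorem 2(c). ∎

### 4.4. Plethysm

For symmetric $f$ in $n\ge\ell(\nu)$ variables, the bialternant formula gives Frobenius's identity
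$$
[s_\nu]\,f=[x^\nu]\,f\prod_{i<j}(1-x_j/x_i). \tag{5}
$$
So a listable symmetric polynomial has Schur coefficients in GapP. It remains to list $f_\lambda[g_\mu]$ in $|\nu|+1$ variables. We do this by substituting monomials, as in [FI, PR].

In each of the five bases, $f_\lambda$ is the generating function for a set of words of length $|\lambda|$. Membership in this set can be tested in polynomial time using only comparisons of letters.

- For $s$, take the row words of semistandard tableaux.
- For $h$, $e$ and $p$, take words whose consecutive blocks of lengths $\lambda_i$ are weakly increasing, strictly increasing and constant, respectively.
- For $m$, take weakly increasing words whose nonzero multiplicities sort to $\lambda$.

To obtain $f_\lambda[g_\mu]$, use the words for $g_\mu$, ordered lexicographically, as the alphabet for $f_\lambda$. Its terms are then indexed by $|\lambda|\times|\mu|$ arrays that pass a polynomial-time test. This proves Theorem 2(d). ∎

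### 4.5. Macdonald, Hall–Littlewood and Jack polynomials

Let $\widetilde P$ denote $P$ with $q$ and $t$ exchanged, or with $\theta$ replaced by $1/\theta$ in the Jack case. Since $P_\nu$ vanishes in fewer than $\ell(\nu)$ variables, the structure constants do not depend on $n$. We may assume $|\nu|=|\lambda|+|\mu|=d$ and work in $d$ variables.

We use two textbook facts, together with their Jack limits [Mac2, VI.10].

The first is the tableau formula $P_\lambda=\sum_T\psi_Tx^T$, summed over semistandard tableaux of shape $\lambda$ [Mac2, VI (6.24), (7.13′)]. This is the definition used in [PR]. For shapes of size at most $d$, each $\psi_T$ is an explicit product of at most $2d^2$ factors $b(a,l)^{\pm1}$ with $0\le a,l<d$. Here
$$
b(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l},
\qquad\text{or, in the Jack case,}\qquad
b(a,l)=\frac{a\theta+l+1}{(a+1)\theta+l}.
$$
With $0^0=1$, these are positive rationals throughout our parameter range. Passing to $\widetilde P$ replaces $b(a,l)$ by $1/b(l,a)$.

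Let $N$ be the product of the integer numerators and denominators of all these $b(a,l)$, raised to the power $2d^2$. Then $N$ and $N\psi_T$ are positive integers computable in polynomial time. So $NP_\lambda$ is listable: guess $T$ and an integer between $1$ and $N\psi_T$. The same holds for $N\widetilde P_\lambda$.

The second fact is the dual Cauchy identity [Mac2, VI (5.4) and I (4.3′)]:
$$
\sum_\nu P_\nu(x)\widetilde P_{\nu'}(y)=\prod_{i,j}(1+x_iy_j)=\sum_\kappa s_\kappa(x)s_{\kappa'}(y),
$$
where a prime denotes the conjugate partition. It specializes to our parameters because no denominator vanishes. Comparing coefficients gives $[P_\nu]\,s_\kappa=[s_{\kappa'}]\,\widetilde P_{\nu'}$. Therefore
$$
N^3c^\nu_{\lambda\mu}=\sum_{\kappa\vdash d}\ [s_\kappa]\bigl(NP_\lambda\cdot NP_\mu\bigr)\cdot[s_{\kappa'}]\bigl(N\widetilde P_{\nu'}\bigr).
$$
By (5), both factors lie in GapP. Guessing $\kappa$ and running the two machines in turn shows that the sum does too. This proves Theorem 2(e). ∎
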